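# The capacity of graph-based private information retrieval with colluding servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In graph-based private information retrieval (PIR), the $s$ servers are the vertices of a graph and each file is stored at the ends of an edge. Raviv, Tamo and Yaakobi gave a scheme of rate $1/s$ that is private against coalitions inducing a forest. They asked whether coalitions containing cycles can be tolerated. We give a perfectly private, zero-error scheme for every hypergraph and every collusion pattern, and a converse that matches it in many cases. In particular, the capacity of the complete graph $K_s$ with $t$ colluding servers is exactly
$$\frac{2t}{s\,(t^2-t+2)}\qquad(3\le t\le s-2).$$
For each fixed $t\ge3$, this is also the capacity of almost every graph on $s$ vertices. For $t=2$, the rate $1/s$ is optimal on $K_s$ up to an exponentially small error.

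## 1. Introduction

### 1.1 Model

Let $G=(V,E)$ be a hypergraph with $s$ vertices and $n\ge1$ edges. Edges may be repeated, and each has at least two vertices. The file $W_e$ is stored on every server in $e$. The files are independent and uniform in $\mathbb F^f$, where the designer chooses the finite field $\mathbb F$ and the length $f$.

For $S\subseteq V$, let $E(S)$ be the set of edges contained in $S$, and put $e(S)=|E(S)|$. For a function $x$ on $V$, put $x(S)=\sum_{v\in S}x_v$.

To retrieve $W_\theta$, the user draws queries $Q=(Q_v)_{v\in V}$ from a finitely supported distribution $P_\theta$, independently of the files. The query $Q_v$ specifies a length $\ell_v$ and a function from the files at $v$ to $\mathbb F^{\ell_v}$. The value of this function is the answer $A_v$. For every $Q$ in the support of $P_\theta$, the answers must determine $W_\theta$.

A *collusion pattern* $\mathcal C$ is a family of subsets of $V$, called *coalitions*, that contains the singletons and is closed under taking subsets. A scheme is *private* if, for each $S\in\mathcal C$, the law of $Q_S$ does not depend on $\theta$. The *load* $x_v=\mathbb E[\ell_v]/f$ is then independent of $\theta$.

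The *download cost* $D_{\mathcal C}(G)$ is the infimum of $x(V)$ over private schemes, and the *capacity* is its reciprocal. We write $D_t(G)$ when $\mathcal C$ consists of all sets of size at most $t$.

### 1.2 Previous results

Raviv, Tamo and Yaakobi [1] introduced the model. Their scheme for graphs has cost $s$. By their main theorem [1, Theorem 4], a coalition inducing a forest learns nothing, while a coalition containing a cycle learns whether $\theta$ lies on that cycle. Thus $D_t(G)\le s$ when $t$ is less than the girth. For replication factor $r$, they obtain cost $s$ when $t<r$, and otherwise reduce to the graph case. They also prove $D_2(G)\ge s/2$ for regular graphs. Their open problems 1, 2 and 5 ask, respectively, to close this factor of two, to improve collusion resistance for larger replication factors, and to find nontrivial schemes that are private against cycles.

Jia and Jafar [2] studied collusion in the limit of infinitely many files per hyperedge. They determined the limiting capacity in many cases where $t$ is below the replication factor. Once $t$ reaches the replication factor, which is the regime studied here, that limit is zero.

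Most later work [3–6] concerns $t=1$. The best bounds for complete graphs are due to Ge, Wang, Xu and Zhang [6]:
$$(0.718\ldots-o(1))\,s\le D_1(K_s)\le(0.75+o(1))\,s.$$
They also prove $D_1(K_{s/2,s/2})\ge(0.648\ldots-o(1))s$. These lower bounds apply to every $t$.

A July 2026 paper [7] describes the colluding case as largely open. For $K_s$ with $t\ge3$, we know of no earlier scheme that improves on downloading all $\binom s2$ files.

### 1.3 New results

Given $\kappa:V\to[1,\infty)$, call $S\subseteq V$ **$\kappa$-sparse** if
$$e(U)+1\le\kappa(U)\qquad\text{for every nonempty }U\subseteq S.$$

**Theorem 1.** For every hypergraph $G$, every $\kappa:V\to[1,\infty)$ and every $\varepsilon>0$, there is a linear zero-error scheme with loads $x_v\le\kappa_v+\varepsilon$ that is perfectly private against every $\kappa$-sparse set.

For a graph and $\kappa\equiv1$, the sparse sets are exactly those inducing forests, as in [1]. For an integer $\kappa\equiv k$, they include every set that induces a union of $k$ forests. The next two theorems show that the tradeoff, including the term $+1$, is optimal. All our lower bounds hold for nonlinear schemes as well.

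**Theorem 2.** Let $G$ be a simple graph on $s$ vertices and let $t\ge2$. Then
$$D_t(G)\le D^*(s,t):=\frac st\left(\binom t2+1\right).$$
Equality holds if $t\ge3$ and $V$ can be partitioned into cliques, each of order at least $t+2$. In particular, equality holds

- for $K_s$ whenever $3\le t\le s-2$;
- for a $1-o(1)$ fraction of the graphs on $s$ labelled vertices, for each fixed $t\ge3$.

**Theorem 3.**

(a) Let $G$ have $m$ files on every $r$-subset of $V$, where $r\ge2$, $m\ge1$ and $(r,m)\ne(2,1)$. Suppose that $r\le t\le s-1$ and $m\binom tr\ge t-1$; the last condition is automatic for $t>r$. Then
$$D_t(G)=\frac st\left(m\binom tr+1\right).$$

(b) If $t\ge5$ is odd and $b\ge(t+3)/2$, then $D_t(K_{b,b})=b(t^2+3)/(2t)$.

The next theorem shows that the scheme of [1] is nearly optimal in several cases where it applies. It also covers the two values of $t\geq 2$ below $s$ that Theorem 2 omits for $K_s$.

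**Theorem 4.**

(a) For $s\ge3$, we have $s-2^{3-s}\le D_2(K_s)\le s$.

(b) For $b\ge2$, we have $2b-2\cdot3^{1-b}\le D_3(K_{b,b})\le2b$.

(c) If $G$ is a simple regular graph of degree at least 2 and girth greater than $t\ge2$, then $(1-1/t)s\le D_t(G)\le s$.

(d) For $t=s-1\ge2$, we have $D^*(s,t)-1/t\le D_t(K_s)\le D^*(s,t)$.

**Corollary 5.**

(a) For any hypergraph and collusion pattern, let
$$\tau=\min\{x(V):x\ge0,\ x(S)\ge e(S)\text{ for all }S\in\mathcal C\}.$$
Then $\tau\le D_{\mathcal C}(G)\le\tau+s$. If every file is replaced by $m$ files with the same locations, the cost lies between $m\tau$ and $m\tau+s$.

(b) For every $d\ge3$ and $\delta>0$, there are $c>0$ and arbitrarily large $d$-regular graphs with $D_{\lfloor cs\rfloor}(G)\le(1+\delta)s$.

Part (a) determines how fast the capacity tends to zero in the regime of [2] mentioned above. Part (b) tolerates a constant fraction of the servers at almost the rate of [1], whose scheme tolerates only $O(\log s)$ servers on such graphs.

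## 2. The scheme

We prove Theorem 1 in two steps. First we choose random linear queries with a planted decoding relation, and show that the view of each sparse coalition is almost uniform. This is a matrix version of the cancellation in [1]. Then we remove the remaining leakage exactly, by adding rare expensive queries. The second step is similar in spirit to the correction of almost $k$-wise independent distributions by Alon, Goldreich and Mansour [9].

Let $\mathcal C$ be any collusion pattern consisting of $\kappa$-sparse sets, for example the family of all of them. Put $N=|\mathcal C|$, and let $t$ be the largest size of a coalition.

Increasing $\kappa$ preserves sparsity, so we may assume that $\kappa$ is rational. Choose $L$ so that every $k_v=L\kappa_v$ is an integer. Then $k_v\ge L$, and
$$k(U)-L\ge L\,e(U)\qquad(\emptyset\ne U\in\mathcal C).\tag{1}$$
The files are column vectors in $\mathbb F_q^L$, where $q$ will be large.

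### 2.1 Queries

We use two kinds of query to a server $v$.

- A *regular* query is a tuple $M_v=(M_{v,e})_{e\ni v}$ of $k_v\times L$ matrices. Its answer is $A_v=\sum_{e\ni v}M_{v,e}W_e$.
- The query $\star$ asks for all files at $v$.

For a tuple $M_S$ of regular queries on $S$, let $M[S]$ be the $k(S)\times Le(S)$ block matrix with blocks $M_{v,e}$, for $v\in S$ and $e\in E(S)$. The block is zero when $v\notin e$. Call $M_S$ **good** if $M[S]$ has full column rank. This is vacuous when $e(S)=0$.

We need two observations.

**(G1)** If $M_S$ is good and $U\subseteq S$, then $M_U$ is good. Indeed, the columns belonging to $E(U)$ vanish outside the rows belonging to $U$.

**(G2)** If $M_S$ is good, then sending $M_S$ to $S$ and $\star$ to all other servers recovers every file. The other servers supply all files outside $E(S)$. After subtracting these, the user solves a linear system with matrix $M[S]$.

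### 2.2 The planted distribution

Given $\theta$, define a distribution $P^0_\theta$ on regular queries as follows.

1. Choose independent uniformly random matrices $\Lambda_v\in\mathbb F_q^{L\times k_v}$ of rank $L$.
2. Independently for each edge $e$, choose $(M_{v,e})_{v\in e}$ uniformly subject to
$$\sum_{v\in e}\Lambda_vM_{v,e}=\begin{cases}I_L,&e=\theta,\\0,&e\ne\theta.\end{cases}\tag{2}$$

Then $\sum_v\Lambda_vA_v=W_\theta$, so the desired file is always recovered.

**Lemma 6.** Under $P^0_\theta$, with probability at least $1-N/(q-1)$, the tuple $M_S$ is good for every $S\in\mathcal C$.

*Proof.* Fix the matrices $\Lambda_v$. Suppose that $M[S]y=0$ for a nonzero $y=(y_e)_{e\in E(S)}$, where $y_e\in\mathbb F_q^L$. Restrict $y$ to one connected component of the hypergraph $\{e:y_e\ne0\}$. The result is still in the kernel, because different components involve disjoint sets of rows.

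It therefore suffices to exclude $M[U]y=0$ in the following situation: $U\in\mathcal C$ is nonempty, and $J=\{e\in E(U):y_e\ne0\}$ is connected and has union $U$. Fix such $U$ and $y$.

Let $\Omega=\bigoplus_{v\in U}\mathbb F_q^{k_v}$. For $e\in J$, put
$$\mathcal K_e=\Big\{z\in\Omega:\ z_v=0\text{ for }v\notin e,\ \ \sum_{v\in e}\Lambda_vz_v=0\Big\}.$$
The homogeneous solutions of (2) are the matrices all of whose columns lie in $\mathcal K_e$. Since $y_e\ne0$, the vector $(M_{v,e}y_e)_{v\in U}$ is uniform on a coset of $\mathcal K_e$. These vectors are independent for different $e$. Their sum $M[U]y$ is therefore uniform on a coset of $\mathcal K=\sum_{e\in J}\mathcal K_e$.

We claim that $\dim(\Omega/\mathcal K)\le L$. Let $v$ and $w$ lie in a common edge of $J$. Since $\Lambda_w$ is onto, any vector in block $v$ is congruent modulo $\mathcal K$ to a vector in block $w$. By connectivity, every vector of $\Omega$ is congruent to one in a fixed block $v_0$. The subspace $\ker\Lambda_{v_0}$ of that block has codimension $L$ and lies in $\mathcal K$. This proves the claim.

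By (1),
$$\Pr(M[U]y=0)\le q^{L-k(U)}\le q^{-Le(U)}.$$
For each $U$ there are fewer than $q^{Le(U)}/(q-1)$ choices of $y$ up to a scalar. A union bound completes the proof. ∎

Let $u_S$ be the reciprocal of the number of regular query tuples on $S$. Let $\pi$ be the probability that independent unrestricted uniform matrices of sizes $L\times k_v$, for $v\in V$, all have rank $L$. Each one fails with probability at most $q^{-k_v}(q^L-1)/(q-1)$. Hence $\pi\ge1-s/(q-1)$.

**Lemma 7.** For every $S\subseteq V$ and every good tuple $\xi$ on $S$, we have $P^0_\theta(M_S=\xi)\le u_S/\pi$.

*Proof.* Condition on the $\Lambda_v$. If $e\not\subseteq S$, then $(M_{v,e})_{v\in e\cap S}$ is uniform. This is because $\Lambda_w$ is onto for $w\in e\setminus S$, so every value has the same number of extensions satisfying (2). If $e\subseteq S$, then (2) imposes $L^2$ independent linear equations. Thus
$$P^0_\theta(M_S=\xi\mid\Lambda)=u_S\,q^{L^2e(S)}\,\mathbf 1\{\Lambda_S\,\xi[S]=\Delta_\theta\}.$$
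Here $\Lambda_S$ is the block row $(\Lambda_v)_{v\in S}$, and $\Delta_\theta$ is the block row of right-hand sides of (2) for $e\in E(S)$.

If the $\Lambda_v$ were unrestricted, $\Lambda_S\,\xi[S]$ would be uniform, since $\xi[S]$ has full column rank. The indicator would then have mean $q^{-L^2e(S)}$. Conditioning on the ranks multiplies this mean by at most $1/\pi$. ∎

Put $\eta=(s+N)/(q-1)$, and take $q$ large enough that $\eta<1$. Let $\mu_\theta$ be $\pi$ times the restriction of $P^0_\theta$ to the event in Lemma 6. The two lemmas give:

- $\mu_\theta$ has total mass at least $1-\eta$;
- for each $S\in\mathcal C$, the mass $\mu_\theta(Q_S=\xi)$ is at most $u_S$, and is zero unless $\xi$ is good.

### 2.3 Making privacy perfect

For a measure $\nu$ on query tuples and a regular tuple $\xi$ on $S$, write $\nu^S(\xi)=\nu(Q_S=\xi)$. For $S=\emptyset$, this is the total mass. Let $(\xi,\star)$ denote the tuple that equals $\xi$ on $S$ and $\star$ elsewhere.

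Start with $\nu_\theta=\mu_\theta$, and perform stages $i=t,t-1,\dots,0$. In stage $i$, for every $S\in\mathcal C$ of size $i$, every regular $\xi$ on $S$ and every $\theta$, add the mass
$$\max_{\theta'}\nu^S_{\theta'}(\xi)-\nu^S_\theta(\xi)\tag{3}$$
to $\nu_\theta$ at the point $(\xi,\star)$. The amounts (3) are computed at the start of the stage. Mass added at $(\xi,\star)$ affects $\nu_\theta^U$ only when $U\subseteq S$.

**Correctness.** We claim that, throughout the process, each $\nu^U_\theta$ with $U\in\mathcal C$ is supported on good tuples. This holds initially. While it holds, (3) is positive only for good $\xi$, so (G1) shows that it continues to hold. By (G2), every added query tuple recovers $W_\theta$.

**Privacy.** Stage $i$ makes $\nu^S_\theta$ independent of $\theta$ for all coalitions of size $i$. It changes nothing for larger coalitions. At the end, therefore, $\nu^S_\theta$ is independent of $\theta$ for every $S\in\mathcal C$. In particular, the total mass is independent of $\theta$. Divide by it to obtain probability distributions $P_\theta$.

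The view of a coalition $S$ consists of a regular tuple $\xi$ on some $U\subseteq S$, together with $\star$ on $S\setminus U$. By inclusion–exclusion, this view has mass
$$\sum_{U\subseteq U'\subseteq S}(-1)^{|U'\setminus U|}\sum_{\substack{\xi'\text{ regular on }U'\\ \xi'|_U=\xi}}\nu_\theta^{U'}(\xi').$$
No term depends on $\theta$. The scheme is therefore perfectly private.

**Load.** Suppose that mass at most $\beta$ has been added to each $\nu_\theta$ before a given stage. For every coalition $S$,
$$\sum_\xi\max_{\theta'}\nu^S_{\theta'}(\xi)\le1+n\beta,\qquad\sum_\xi\nu^S_\theta(\xi)\ge1-\eta.$$
So the stage adds at most $N(\eta+n\beta)$ to each measure. It thus multiplies $\beta+\eta$ by at most $1+nN$. The total added mass is at most $(1+nN)^{t+1}\eta$.

The query $\star$ occurs only in added mass, and its answer has at most $n$ files. Hence
$$x_v\le\kappa_v+\frac{n(1+nN)^{t+1}\eta}{1-\eta}.$$
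The last term tends to zero as $q\to\infty$. This proves Theorem 1. ∎

**Remarks.** It suffices to take $\log q=O(t\log(nN)+\log(1/\varepsilon))$, in any characteristic.

The answer lengths can also be made deterministic, at the price of longer files. All probabilities above are rational; let $h$ be a common denominator. Split each file into $h$ stripes. List each query tuple $Q$ exactly $hP_\theta(Q)$ times, and assign this list to the stripes in uniformly random order. Each coalition sees a uniformly random ordering of a multiset that does not depend on $\theta$. The loads are unchanged, and each server's total answer length is constant. So our results also hold for worst-case download.

## 3. The converse

Fix any private scheme. We compute information quantities for a fixed query tuple, in units of one file, and then average over $P_\theta$. A subscript $\theta$ indicates the distribution used.

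If a quantity involves only files and the answers of a single coalition $S$, its value for a fixed query tuple depends only on $Q_S$. By privacy, its average does not depend on $\theta$, and we omit the subscript. This use of privacy is standard; see [8].

The idea is to study what remains of the scheme when only a set $R$ of servers answers. For $S\subseteq R\subseteq V$, define
$$E_R=\{e\in E:|e\cap R|\ge2\},\qquad E_R(S)=\{e\in E_R:e\cap R\subseteq S\}.$$
For graphs, $E_R=E(R)$ and $E_R(S)=E(S)$. For $v\in R$ and $e\in E_R$, put
$$a_R(v)=I(A_v;W_{E_R}),\qquad\lambda_R(e)=I_e(W_e;A_R).$$
Thus $\lambda_R(e)$ measures how much of a requested file $W_e$ the servers in $R$ deliver. For $R=V$,
$$a_V(v)=H(A_v)\le x_v,\qquad\lambda_V(e)=1.\tag{4}$$

**Lemma 8.** Let $S\subseteq R$ be a coalition.

(i) We have
$$\sum_{u\in S}a_R(u)\ge\sum_{e\in E_R(S)}\lambda_R(e).$$

(ii) Let $v\in S$, let $R'=(R\setminus S)\cup\{v\}$, and let $\theta\in E_{R'}$. Then
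$$\sum_{u\in S}a_R(u)\ge\sum_{e\in E_R(S)}\lambda_R(e)+\lambda_R(\theta)-\lambda_{R'}(\theta)+a_{R'}(v).$$

*Proof.* Put $Y=W_{E_R(S)}$ and $X=W_{E_R\setminus E_R(S)}$. For $u\in R$, let $Z_u$ consist of the files $W_e$ with $e\cap R=\{u\}$. Put $Z=(Z_u)_{u\in R\setminus S}$.

The variables $X$, $Y$ and the $Z_u$ are independent. For fixed queries, $A_u$ is a function of $(X,Y,Z_u)$ when $u\in S$, and of $(X,Z_u)$ when $u\in R\setminus S$. In particular, $Z$ is independent of $(X,Y,A_S)$. Also, the answers in $S$ are conditionally independent given $(X,Y)$, which implies
$$\sum_{u\in B}a_R(u)\ge I(A_B;X,Y)\qquad(B\subseteq S).\tag{5}$$

For $e\in E_R(S)$, the tuple $(A_S,X,Z)$ determines $A_R$. Hence
$$\lambda_R(e)\le I(W_e;A_S,X,Z)=I(W_e;A_S\mid X).$$
The right side does not depend on the requested file, so these inequalities can be added under one query distribution. Since the files are independent,
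$$I(A_S;Y\mid X)\ge\sum_{e\in E_R(S)}I(W_e;A_S\mid X)\ge\sum_{e\in E_R(S)}\lambda_R(e).\tag{6}$$
Together with (5) for $B=S$, this proves (i).

For (ii), take $B=S\setminus\{v\}$. Conditional independence gives $I(A_B;X,Y)=I(A_B;X,Y,A_v)$. By (5) and the chain rule,
$$\begin{aligned}
\sum_{u\in S}a_R(u)&\ge I(A_v;X,Y)+I(A_B;X,Y,A_v)\\
&=I(A_v;X)+I(A_B;X,A_v)+I(A_S;Y\mid X).
\end{aligned}\tag{7}$$
We treat the three terms in turn.

An edge containing $v$ contributes to $X$ exactly when it meets $R\setminus S$, that is, exactly when it belongs to $E_{R'}$. Since $A_v$ depends only on edges containing $v$, the first term equals $a_{R'}(v)$.

The edge $\theta$ belongs to $E_R$ and meets $R\setminus S$, so $W_\theta$ is part of $X$. Also, $(X,A_v,Z)$ determines $A_{R'}$. As $R=R'\cup B$, the second term satisfies
$$I(A_B;X,A_v)=I(A_B;X,A_v,Z)\ge I_\theta(A_B;W_\theta\mid A_{R'})=\lambda_R(\theta)-\lambda_{R'}(\theta).$$

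The third term is bounded by (6). Substituting in (7) proves (ii). ∎

Taking $R=V$ in (i) gives
$$x(S)\ge e(S)\qquad(S\in\mathcal C).\tag{8}$$
For an edge $S$ of a simple graph, this is the inequality used in [1]. The next proposition supplies the extra $+1$.

**Proposition 9.** Let $T\subseteq V$, and let $C\subseteq V\setminus T$ be a nonempty coalition. Suppose that $T\cup\{v\}$ is a coalition for every $v\in C$, and that $|E_{V\setminus T}(C)|\ge|C|$. Then
$$\frac1{|C|}\sum_{v\in C}\Big(x(T\cup\{v\})-e(T\cup\{v\})\Big)\ge1.$$

*Proof.* Let $R'=V\setminus T$. Choose $\theta\in E_{R'}(C)$ minimizing $\lambda_{R'}(\theta)$. Lemma 8(i), applied to $C\subseteq R'$, gives
$$\sum_{v\in C}a_{R'}(v)\ge|C|\,\lambda_{R'}(\theta).$$
For each $v\in C$, apply Lemma 8(ii) with $R=V$ and $S=T\cup\{v\}$. By (4),
$$x(T\cup\{v\})\ge e(T\cup\{v\})+1-\lambda_{R'}(\theta)+a_{R'}(v).$$
Average over $v\in C$. ∎

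## 4. Proofs of the capacity results

Write $\bar x=x(V)/s$. The upper bounds use the following consequence of Theorem 1. Suppose that every set of $i\le t$ vertices contains at most $\varphi(i)$ edges, where $\varphi$ is a convex sequence with $\varphi(1)=0$ and $\varphi(t)\ge t-1$. Then
$$D_t(G)\le\frac st(\varphi(t)+1).\tag{9}$$
Indeed, put $\kappa=(\varphi(t)+1)/t\ge1$. The convex sequence $\varphi(i)+1-\kappa i$ is nonpositive at $i=1$ and at $i=t$, and hence in between. So all sets of size at most $t$ are $\kappa$-sparse.

### Proof of Theorem 2

The upper bound is (9) with $\varphi(i)=\binom i2$.

For the lower bound, let $B$ be a clique of order at least $t+2$. Choose disjoint $T,C\subseteq B$ uniformly at random, with $|T|=t-1$ and $|C|=3$. Since $t\ge3$, the set $C$ is a coalition. It contains three edges, so Proposition 9 applies. For uniform $v\in C$, the set $T\cup\{v\}$ is a uniform $t$-subset of $B$. Taking expectations,
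$$\frac t{|B|}\,x(B)\ge\binom t2+1.$$
Multiplying by $|B|/t$ and summing over the cliques of the partition gives $x(V)\ge D^*(s,t)$.

For the statement about almost all graphs, we use the following known fact (see [10]). For fixed $p$, a uniformly random graph whose order is a multiple of $p$ has a partition into $p$-cliques, with probability tending to 1. Since $t+2$ and $t+3$ are coprime, we can split $V$ in advance into two parts whose sizes tend to infinity and are divisible by $t+2$ and $t+3$, respectively. Apply the fact to each part. ∎

### Proof of Theorem 3

(a) The upper bound is (9) with $\varphi(i)=m\binom ir$.

For the lower bound, choose disjoint $T,C\subseteq V$ uniformly at random, with $|T|=t-1$ and $|C|=2$. Since $(r,m)\ne(2,1)$ and $t\ge r$,
$$|E_{V\setminus T}(C)|=m\binom{t-1}{r-2}\ge2.$$
Averaging Proposition 9 gives $t\bar x\ge m\binom tr+1$.

(b) The upper bound is (9) with $\varphi(i)=\lfloor i^2/4\rfloor$.

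Write $t=2j+1$. Choose disjoint $T$ and $C$ uniformly at random, where $T$ has $j$ vertices on each side and $C$ has two on each side. Then $C$ is a coalition with four vertices and four edges. Each set $T\cup\{v\}$ with $v\in C$ contains $j(j+1)$ edges. Averaging Proposition 9 gives
$$t\bar x\ge j(j+1)+1=(t^2+3)/4.$$
Since $s=2b$, this is the claimed bound. ∎

### Proof of Theorem 4

The upper bounds in (a)–(c) are those of [1], and also follow from Theorem 1 with $\kappa\equiv1$. The upper bound in (d) is in Theorem 2.

For the lower bounds, let $\sigma$ be the average of $I(A_v;W_e)$ over incident pairs $v\in e$. Independence of the files gives $\sum_{e\ni v}I(A_v;W_e)\le x_v$. So in a $d$-regular graph,
$$\sigma\le\bar x/d.\tag{10}$$
Also, for an edge $e=\{v,w\}$, Lemma 8(i) with $R=S=e$ gives
$$\lambda_{\{v,w\}}(e)\le I(A_v;W_e)+I(A_w;W_e).\tag{11}$$

(a) For $2\le j\le s$, let $a_j$ and $\lambda_j$ be the averages of $a_R(v)$ and $\lambda_R(e)$ over $|R|=j$, $v\in R$ and $e\in E(R)$. Put $g_j=\lambda_j-a_j$. Since $a_2=\sigma$, (11) gives $g_2\le\sigma$. By (4), $g_s\ge1-\bar x$.

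For $j\ge3$, choose uniformly a $j$-set $R$, distinct vertices $u,v\in R$, and an edge $\theta$ inside $R'=R\setminus\{u\}$. Averaging Lemma 8(ii) with $S=\{u,v\}$ gives
$$2a_j\ge2\lambda_j-\lambda_{j-1}+a_{j-1}.$$
Thus $g_j\le g_{j-1}/2$. With (10),
$$1-\bar x\le\gamma\bar x,\qquad\text{where }\gamma=\frac{2^{2-s}}{s-1}.$$
Hence $x(V)\ge s/(1+\gamma)\ge s-s\gamma\ge s-2^{3-s}$.

(b) Define $a_j,\lambda_j,g_j$ in the same way, now averaging over sets $R$ with $j$ vertices on each side, for $1\le j\le b$. As before, $g_1\le\sigma$ and $g_b\ge1-\bar x$.

For $j\ge2$, choose uniformly such a set $R$, an ordered path $v,w,u$ in $R$, and an edge $\theta$ inside $R'=R\setminus\{u,w\}$. The set $R'$ has $j-1$ vertices on each side. Averaging Lemma 8(ii) with $S=\{v,w,u\}$ gives
$$3a_j\ge3\lambda_j-\lambda_{j-1}+a_{j-1}.$$
Thus $g_j\le g_{j-1}/3$. So $1-\bar x\le\gamma\bar x$ with $\gamma=3^{1-b}/b$, and $x(V)\ge2b(1-\gamma)=2b-2\cdot3^{1-b}$.

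(c) Take a non-backtracking random walk with $t$ vertices, starting from a uniform directed edge. By regularity, each of its vertices is uniform in $V$. By the girth assumption, it is a path. Averaging (8) gives $t\bar x\ge t-1$.

(d) Put $z=t\bar x-\binom t2$. For distinct $v,w$, apply Lemma 8(ii) with $R=V$, $S=V\setminus\{w\}$ and $\theta=\{v,w\}$. Using (11),
$$x(S)\ge\binom t2+1-I(A_w;W_{\{v,w\}}).$$
Averaging gives $z\ge1-\sigma$.

Next, let $X$ consist of the files at $w$. By (6),
$$x(S)\ge\sum_{v\in S}I(A_v;X)+H(A_S\mid X)\ge\sum_{v\in S}I(A_v;W_{\{v,w\}})+\binom t2.$$
Averaging gives $z\ge t\sigma$. The two bounds imply $z\ge t/(t+1)$. Since $s=t+1$,
$$x(V)=\frac st\left(\binom t2+z\right)\ge D^*(s,t)-\frac1t.$$
This completes the proof. ∎

### Proof of Corollary 5

(a) The lower bound is (8). If $x$ attains $\tau$, then every coalition is $\kappa$-sparse for $\kappa_v=x_v+1$, so Theorem 1 gives the upper bound. Replacing each file by $m$ files multiplies $\tau$ by $m$.

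(b) We use two standard facts about uniformly random $d$-regular graphs on $s$ vertices.

- There is $c=c(d,\delta)>0$ such that, with probability tending to 1, at least $(d-2-\delta)|U|$ edges leave every set $U$ of size at most $cs$ [11, Theorem 4.16]. Equivalently, $e(U)\le(1+\delta/2)|U|$.
- The girth exceeds $2/\delta$ with probability bounded away from zero for large $s$ [12].

So there are arbitrarily large graphs with both properties. Let $1\le|U|\le cs$. If $U$ induces a forest, then $e(U)+1\le|U|$. Otherwise $|U|>2/\delta$, so $e(U)+1\le(1+\delta)|U|$. Apply Theorem 1 with $\kappa\equiv1+\delta$. ∎

## 5. What remains open

For $K_s$ with $t=2$ or $t=s-1$, we determine the cost only up to the additive errors in Theorem 4. We do not improve the known bounds for $t=1$. For an arbitrary hypergraph, Corollary 5 leaves an additive gap of $s$.

Our schemes approach capacity as the field grows, whereas the scheme of [1] already works over $\mathbb F_3$. The planted distribution is easy to sample, and it places each coalition's view within total variation distance $\eta$ of uniform. The correction in Section 2.3 is finite and explicit, but we do not know how to sample it in polynomial time.
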